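\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the Riemann-Hilbert problem for the deformed cubic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, and a correction, of the theorem of Bridgeland and Masoero that the monodromy of the deformed cubic oscillator solves the Riemann-Hilbert problem of the A$_2$ quiver. The jumps and the asymptotics at $\hbar=0$ follow, for all values of the parameters, from one contraction estimate and the Pl\"ucker relation. The growth condition at $\hbar=\infty$, which was also claimed for all values, holds precisely when the parameter $r$ vanishes.
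\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the main result of \cite{BM}, Theorem 1.6 there, which uses Stokes data to solve a Riemann-Hilbert problem from Donaldson-Thomas theory \cite{B1}. Our aim is to give a simpler proof. One clause of that theorem is false as stated, so it cannot be proved in full. We determine exactly when this clause holds, and prove the others without restriction.

\subsection{Deformed cubic oscillator}

Let $S$ be the set of $s=(a,b)\in\C^2$ for which $Q_0(x)=x^3+ax+b$ has simple zeroes. Let $M$ be the set of $m=(a,b,q,p,r)\in S\times\C^3$ with $p^2=Q_0(q)\neq0$, and write $\rho=r/2p$. For $\hbar\in\C^*$ the deformed cubic oscillator is the equation
\begin{equation}\label{de}
\psi''=\bigg(\frac{Q_0(x)}{\hbar^2}+\frac1\hbar\Big(\frac p{x-q}+r\Big)+\frac3{4(x-q)^2}+\frac\rho{x-q}+\rho^2\bigg)\psi .
\end{equation}
Let $\Sigma$ be the elliptic curve $y^2=Q_0(x)$, and let $\Gamma=H_1(\Sigma,\mathbb Z)$, with intersection form $\langle-,-\rangle$. Put $\T_s=\operatorname{Hom}(\Gamma,\C^*)$ and
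\begin{equation}\label{xi}
Z(\gamma)=\int_\gamma y\,dx,\qquad \xi(\gamma)=\exp\int_\gamma\varpi,\qquad \varpi=-\Big(\frac{y+p}{x-q}+r\Big)\frac{dx}{2y}.
\end{equation}
The residues of $\varpi$ are integers, so $\xi$ is a point of $\T_s$. It is the abelian holonomy of \cite[Section 3.4]{BM}.

\subsection{Riemann-Hilbert problem}

A \emph{direction} is a complex number $\lambda$ of modulus one. It determines a half-plane $\HH_\lambda=\{\Re(\hbar/\lambda)>0\}$, and a family of \emph{trajectories}, the curves in the $x$-plane along which $\lambda^{-1}y\,dx$ is real. A trajectory joining two zeroes of $Q_0$ is a \emph{saddle connection}. If there is one we call $\lambda$ \emph{active}. We use the same word for the two primitive classes $\pm\gamma\in\Gamma$ defined by its preimage in $\Sigma$.

Call $s$ \emph{generic} if $Z(\Gamma)$ is not contained in a real line. The BPS invariants of a generic $s$ are $1$ on the active classes and $0$ elsewhere. They enter the problem through the birational automorphisms of $\T_s$
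\[
(\bS_\gamma X)(\beta)=X(\beta)\,\big(1+X(\gamma)\big)^{\langle\gamma,\beta\rangle},\qquad \bS(\Delta)=\bS_{\gamma_n}\circ\dots\circ\bS_{\gamma_1}.
\]
Here $\Delta$ is a convex sector with non-active boundary directions, and $\gamma_1,\dots,\gamma_n$ are the active classes with $Z(\gamma_i)\in\Delta$, listed clockwise. At a non-generic $s$ the map $\bS(\Delta)$ is that of any nearby generic point \cite[Remark 6.2]{BM}. As in \cite{BM}, we have identified the twisted torus of \cite{B1} with $\T_s$, using the quadratic refinement equal to $-1$ on all primitive classes.

\begin{problem}\label{rh}
Find meromorphic maps $X_\lambda\colon\HH_\lambda\to\T_s$, one for each non-active $\lambda$, such that:
\begin{itemize}
\item[(RH1)] if $\lambda_1,\lambda_2$ bound a convex sector $\Delta$, in clockwise order, then $X_{\lambda_2}=\bS(\Delta)\circ X_{\lambda_1}$ on $\HH_{\lambda_1}\cap\HH_{\lambda_2}$;
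\item[(RH2)] for each $\gamma\in\Gamma$ we have $e^{Z(\gamma)/\hbar}X_\lambda(\gamma)\to\xi(\gamma)$ as $\hbar\to0$ in $\HH_\lambda$;
\item[(RH3)] for each $\gamma\in\Gamma$ there is a $k$ with $|\hbar|^{-k}<|X_\lambda(\gamma)|<|\hbar|^k$ for all large $\hbar\in\HH_\lambda$.
\end{itemize}
\end{problem}

From now on $X_\lambda$ denotes the Fock-Goncharov co-ordinates of the Stokes data of \eqref{de} for the WKB triangulation of direction $\lambda$. The definition is recalled in Section \ref{background}.

\begin{thm}\label{main}
For every $m\in M$ the maps $X_\lambda$ are meromorphic and satisfy (RH1) and (RH2). If $r=0$ they satisfy (RH3), and in fact converge in $\T_s$ as $\hbar\to\infty$. If $r\neq0$ then (RH3) fails for every non-active $\lambda$.
\end{thm}

In \cite{BM} condition (RH3) is asserted for all $r$. Remark \ref{error} locates the error. We do not decide whether some other maps solve Problem \ref{rh} when $r\ne0$.

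The proof replaces \eqref{de} by a polynomial first-order system, whose solutions are entire. In a suitable frame of eigenvectors this system is diagonal up to a square-integrable term. The frame is regular at $x=q$, and its holonomy gives $\xi$, including the sign. A geometric series then approximates each subdominant solution, and four Wronskians, evaluated on one compact loop, give (RH2). The same estimate fixes the monomial factor in (RH1), and disproves (RH3) when $r\neq0$.

In this way we avoid the higher WKB approximations, deformed contours, branch cuts and winding numbers about $q$ in Masoero's appendix to \cite{BM}. (That appendix also gives an expansion to all orders, which the theorem does not need.) We also avoid the classification of saddle connections by stability conditions, and the mutation rule for their classes.

\subsection{Isomonodromy flows}

The other two theorems in the introduction of \cite{BM} describe the Joyce function and its linear connection. Both are correct, and the Appendix gives a short proof of them. It is independent of the rest of the paper.

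\begin{remark}
The choice of co-ordinates, the evaluation of a cross-ratio by WKB transport around a quadrilateral, and the derivation of the jump from a flip are due to Gaiotto, Moore and Neitzke \cite[Section 7]{GMN}. The polynomial system is the Painlev\'e I system of Jimbo and Miwa \cite{JM}. Its equivalence with \eqref{de} is noted by Bridgeland and Del Monte \cite[Section 2]{BD}. Our estimate is an elementary case of the Hartman-Wintner method \cite{HW}, applied on the canonical domains of \cite{EF}. The scaling argument for $r=0$ is taken from \cite{BM}.
\end{remark}

\begin{remark}
Allegretti \cite{A} obtains (RH1) and (RH2) for a large class of surfaces, but for one distinguished constant term. The recent paper \cite{AMNO} applies Borel summation to the Painlev\'e I system in the case of a nodal spectral curve, which is excluded here. The failure of (RH3) reflects the growth of Painlev\'e I Stokes multipliers for large initial data, studied in the real case in \cite{LLLZ}. We have not seen this consequence recorded.
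\end{remark}

\section{Stokes data and quadratic differentials}\label{background}

In this section we rewrite \eqref{de} as a system and define the maps $X_\lambda$. The standard facts (S) and (T1)--(T3) below are the only results quoted in the proof of Theorem \ref{main}. None of them involves a limit in $\hbar$.

\subsection{A polynomial system}

Consider
\begin{equation}\label{sys}
Y'=(\hbar^{-1}\Phi+A)\,Y,\qquad
\Phi=\begin{pmatrix}-p&x-q\\x^2+qx+q^2+a&p\end{pmatrix},\qquad
A=\begin{pmatrix}-\rho&0\\0&\rho\end{pmatrix}.
\end{equation}
This depends only on $(a,q,P,\hbar)$, where $P=p+\hbar\rho$, and makes sense for all $(a,q,P,\hbar)\in\C^3\times\C^*$. Write the first component of $Y$ as $(x-q)^{1/2}\psi$. Eliminating the second gives
\[
\psi''=\bigg(\frac{x^3+ax+P^2-q^3-aq}{\hbar^2}+\frac P{\hbar(x-q)}+\frac3{4(x-q)^2}\bigg)\psi,
\]
which is \eqref{de} because $P^2=p^2+\hbar r+\hbar^2\rho^2$. The \emph{Stokes sectors} are the five open sectors of angle $2\pi/5$ centred on the rays $x^5/\hbar^2>0$. We use the following fact (see \cite{Sib} and \cite[Section 5 and Theorem 8.5]{AB}).
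\begin{itemize}
\item[(S)] The solutions which decay in the $k$th sector form a line $L_k$, and all others grow exponentially in its closed subsectors. The lines $L_k$ depend holomorphically on $(a,q,P,\hbar)$, and $L_k\neq L_{k+1}$.
\end{itemize}
Given generators $Y_k\in L_k$, put $W_{jk}=\det(Y_j,Y_k)$. These Wronskians are independent of $x$, since \eqref{sys} is traceless. They satisfy the Pl\"ucker relation
\begin{equation}\label{pl}
W_{13}W_{24}=W_{12}W_{34}+W_{14}W_{23}.
\end{equation}

\subsection{WKB triangulations}

The trajectories of direction $\lambda$ are the horizontal lines in the local co-ordinate $w=\lambda^{-1}\int y\,dx$. We view the five rays $x^5/\lambda^2>0$ as the vertices of a pentagon at infinity. For the following see \cite{Str} and \cite[Sections 3, 5 and 10.3]{BS}.
\begin{itemize}
\item[(T1)] Let $\lambda$ be non-active. The trajectories leaving the zeroes cut $\C$ into seven regions, which $w$ identifies with five half-planes and two horizontal strips. One trajectory from each gives the five sides and two diagonals of a triangulation $T(\lambda)$ of the pentagon. Each triangle contains one zero, joined by trajectories to its three vertices.

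The strip of a diagonal $e$ has one zero on each boundary line. The segment $\sigma_e$ joining them is a saddle connection of another direction. Its class $\gamma_e$, oriented so that $\Im(Z(\gamma_e)/\lambda)>0$, is the \emph{label} of $e$. The two labels form a basis of $\Gamma$.

\item[(T2)] Each $s$ has finitely many active directions. The non-active pairs $(s,\lambda)$ form an open set, on which the labelled triangulation is locally constant.

\item[(T3)] Let $s$ be generic and $\gamma$ active. Let $\lambda_+$ and $\lambda_-$ be small clockwise and anticlockwise rotations of the direction of $Z(\gamma)$. Then $T(\lambda_+)$ has a diagonal labelled $\gamma$. Flipping it gives $T(\lambda_-)$, and the new diagonal is labelled $-\gamma$.
\end{itemize}

\begin{lemma}\label{sign}
If the diagonal $f$ follows the diagonal $e$ clockwise around their common triangle, then $\langle\gamma_e,\gamma_f\rangle=1$.
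\end{lemma}

\begin{proof}
The cycles meet only over the zero in this triangle. Take a co-ordinate $t$ on $\Sigma$ there with $w=t^3$. Each cycle leaves $t=0$ in one of the three sectors $\Im t^3>0$. Rotating $t$ by $2\pi/3$ rotates $x$ about the zero by $4\pi/3$, and so takes each region to the next one clockwise. Hence the angle from $\gamma_e$ to $\gamma_f$ lies between $\pi/3$ and $\pi$.
\end{proof}

\subsection{Fock-Goncharov co-ordinates}

If $\hbar\in\HH_\lambda$ then each Stokes sector contains exactly one vertex of the pentagon, so the lines $L_k$ are indexed by the vertices. Given a diagonal $e$ of $T(\lambda)$, number the vertices of the surrounding quadrilateral $1,2,3,4$ anticlockwise, with $e=13$. The map $X_\lambda$ is defined on the basis of labels by the cross-ratios
\begin{equation}\label{cr}
X_\lambda(\gamma_e)=\frac{W_{12}W_{34}}{W_{14}W_{23}}.
\end{equation}

\section{WKB analysis}

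In this section we find the leading term of \eqref{cr}. We fix a non-active direction $\lambda$ and write $\kappa=\Re(\lambda/\hbar)$.

\subsection{A frame of eigenvectors}

Choose a branch of $y$ on a simply-connected domain containing no zero of $Q_0$, and put
\[
g_\pm=\frac{p\pm y}{x-q},\qquad
\alpha_\pm=\pm\frac{g_\pm+r}{2y}-\frac{y'}{2y},\qquad
f_\pm=\exp\int\alpha_\pm\,dx,\qquad
E_\pm=f_\pm\begin{pmatrix}1\\g_\pm\end{pmatrix}.
\]
Changing the branch exchanges the two signs. Note that
\begin{equation}\label{alpha}
\alpha_+\,dx=-\varpi-\tfrac14\,d\log Q_0 .
\end{equation}

\begin{lemma}\label{frame}
The vectors $E_\pm$ are holomorphic, including at $x=q$, and $\det(E_+,E_-)$ is a nonzero constant. They satisfy
\begin{equation}\label{eig}
\Phi E_\pm=\pm yE_\pm,\qquad E_\pm'-AE_\pm=\beta_\pm E_\mp,
\end{equation}
where the functions $\beta_\pm=(\alpha_\pm+\rho)f_\pm/f_\mp$ are holomorphic.
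\end{lemma}

\begin{proof}
If $g_\pm$ has a pole at $q$ then $\alpha_\pm$ has residue $1$ there, so $f_\pm$ has a zero which cancels it. It suffices to check \eqref{eig} for the upper sign. The first equation follows from $(x-q)(x^2+qx+q^2+a)=y^2-p^2$. In the second, the top row is the definition of $\beta_+$, and the bottom row reduces to
\[\alpha_+(g_+-g_-)+g_+'=\rho\,(g_++g_-).\]
Multiplied by $x-q$ this reads $2y\alpha_++y'-g_+=r$, the definition of $\alpha_+$. The determinant is constant by \eqref{eig}, as $A$ is traceless, and nonzero because $g_+\neq g_-$. Thus $E_\pm$ form a holomorphic frame, and \eqref{eig} shows that $\beta_\pm$ are holomorphic.
\end{proof}

\subsection{Subdominant solutions}

Let $D_k$ be the union of the trajectories with an end at the vertex $k$. By (T1) it is a stack of two half-planes and at most two strips, glued along the trajectories joining zeroes to $k$. Choose the branch of $y$ on $D_k$ for which $\Re w\to-\infty$ towards $k$. Then $w$ identifies $D_k$ with the complement in $\C$ of finitely many horizontal rays running to $+\infty$. In particular $D_k$ is stable under translation to the left.

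\begin{prop}\label{wkb}
Let $c\subset D_k$ be a compact arc. As $\kappa\to+\infty$ the line $L_k$ has a generator satisfying
\[Y_k=e^{\lambda w/\hbar}\big(E_++O(1/\kappa)\big)\]
on $c$. The estimate is locally uniform in $m$.
\end{prop}

\begin{proof}
Let $U$ be the union of the left translates of a connected, relatively compact, open neighbourhood of $c$ in $D_k$. Adding a constant to $w$, we can assume that $\Re w<-1$ on $U$. By \eqref{eig}, the vector $Y=e^{\lambda w/\hbar}(uE_++vE_-)$ solves \eqref{sys} precisely if
\begin{equation}\label{uv}
\frac{du}{dw}=-B_-v,\qquad \frac{dv}{dw}=-\frac{2\lambda}\hbar v-B_+u,\qquad\text{where }B_\pm=\frac{\lambda\beta_\pm}y .
\end{equation}
As $x\to\infty$ we have $\alpha_\pm=O(x^{-1})$ and
\[\alpha_+-\alpha_-=\frac1y\Big(\frac p{x-q}+r\Big)=O(x^{-3/2}).\]
So $f_+/f_-$ has a finite nonzero limit, and $\beta_\pm$ are bounded on $U$. Since $|y|\sim|x|^{3/2}$ and $|w|\sim\frac25|x|^{5/2}$, there is a constant $C$, independent of $\hbar$, with $|B_\pm|\le C\,|\Re w|^{-3/5}$ on $U$.

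For a bounded holomorphic function $u$ on $U$ define
\[
(Iu)(w)=-\int_0^\infty e^{-2\lambda t/\hbar}\,(B_+u)(w-t)\,dt,\qquad
(Ku)(w)=-\int_0^\infty(B_-\cdot Iu)(w-t)\,dt .
\]
These functions are holomorphic. Using the supremum norm and $\int_1^\infty t^{-6/5}dt=5$, we have
\[
|(Iu)(w)|\le\frac C{2\kappa}\,|\Re w|^{-3/5}\,\|u\|,\qquad \|Ku\|\le\frac{5C^2}{2\kappa}\,\|u\| .
\]
For $\kappa>5C^2$ put $u=\sum_{n\ge0}K^n(1)$ and $v=Iu$. Then $u=1+Ku$, so \eqref{uv} holds, and both $u-1$ and $v$ are $O(1/\kappa)$ on $U$. The vectors $E_\pm$ grow at most polynomially, so $Y$ decays along the trajectories approaching $k$. By (S) it generates $L_k$.

Finally, $x(w)$ and $E_\pm$ depend holomorphically on $m$ on bounded parts of $U$, and so do the convergent expansions of $w$ and $\alpha_\pm$ in powers of $x^{-1/2}$ at infinity. Hence the same $U$ and $C$ serve for all nearby $m$.
\end{proof}

\subsection{Cross-ratios}

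We now transport the frame once around a saddle connection.

\begin{prop}\label{asym}
For each $\gamma\in\Gamma$, as $\kappa\to+\infty$, and locally uniformly in $m$,
\[X_\lambda(\gamma)=e^{-Z(\gamma)/\hbar}\,\xi(\gamma)\,\big(1+O(1/\kappa)\big).\]
\end{prop}

\begin{proof}
We can take $\gamma=\gamma_e$, with vertices numbered as in \eqref{cr}. Let $c$ be a thin anticlockwise loop around $\sigma_e$, avoiding $q$. In passing round one end of $\sigma_e$ it visits the regions of the edges $12$ and $23$, and in passing round the other it visits those of $34$ and $41$. Cut $c$ at one point in each of these four regions. This gives consecutive arcs $c_k\subset D_k$, $k=1,\dots,4$, where $c_1$ starts in the region $41$ and ends in the region $12$.

Start with the branch of $y$ belonging to $D_1$, scale the frame to have determinant $1$, and continue
\[\Psi_\pm=e^{\pm\lambda w/\hbar}E_\pm\]
along $c$. The branches belonging to $D_k$ and $D_{k+1}$ are opposite at the point where $c_k$ meets $c_{k+1}$, because $k$ and $k+1$ are the two ends of the trajectory through it. So by Proposition \ref{wkb} we can choose $Y_k$ to be approximated on $c_k$ by $\Psi_+$ for odd $k$, and by $\Psi_-$ for even $k$.

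At the end of the loop $\Psi_\pm$ return multiplied by $N^{\pm1}$, for some $N\in\C^*$. Evaluating each Wronskian at the corresponding cut point gives
\[W_{12}\simeq1,\qquad W_{23}\simeq-1,\qquad W_{34}\simeq1,\qquad W_{14}\simeq N^{-1},\]
where $\simeq$ means equality up to a factor $1+O(1/\kappa)$. Thus $X_\lambda(\gamma_e)\simeq-N$.

In the co-ordinate $w$ of $D_1$ the arc $c_1$ lies to the left of $\sigma_e$, so it crosses the strip downwards. The lift of $c$ to $\Sigma$ therefore has class $-\gamma_e$. Since $c$ encloses two zeroes of $Q_0$, formula \eqref{alpha} gives
\[
N=\exp\oint_c\Big(\frac{y\,dx}\hbar-\varpi-\frac14\,d\log Q_0\Big)=-e^{-Z(\gamma_e)/\hbar}\,\xi(\gamma_e).
\]
The same arcs serve for all nearby $m$, so the estimate is locally uniform.
\end{proof}

\section{The Riemann-Hilbert problem}

In this section we prove Theorem \ref{main}. By (S) the Wronskians in \eqref{cr} can be chosen locally holomorphic in $\hbar$, and we have just seen that they do not vanish identically. So $X_\lambda$ is meromorphic.

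\subsection{Behaviour as $\hbar\to0$}

Fix a small $\varepsilon>0$ and consider the two directions $\lambda'=e^{\pm i\varepsilon}\lambda$. By (T2) we have $X_{\lambda'}=X_\lambda$ on $\HH_{\lambda'}\cap\HH_\lambda$. Every $\hbar\in\HH_\lambda$ satisfies $\Re(\lambda'/\hbar)\ge\sin(\varepsilon)/|\hbar|$ for one of the two. Proposition \ref{asym} therefore gives (RH2) in the whole half-plane.

\subsection{Jumping}

Suppose first that $s$ is generic. Take $\gamma$ and $\lambda_\pm$ as in (T3), and write $X_\pm=X_{\lambda_\pm}$. Number the vertices so that the flip replaces the diagonal $13$ of $T(\lambda_+)$ by $24$. The two cross-ratios are mutually inverse and the two labels are opposite, so
\[X_+(\gamma)=X_-(\gamma)=\frac{W_{12}W_{34}}{W_{14}W_{23}}=:t.\]
Let $f$ be the other diagonal, with label $\beta_\pm$ in $T(\lambda_\pm)$. Shifting the numbering by two if necessary, we can assume that $f$ is $12$ or $23$. Call the fifth vertex $0$. The quadrilaterals of $f$ in $T(\lambda_+)$ and $T(\lambda_-)$ are $1023$ and $1024$ in the first case, and $2031$ and $2034$ in the second. By \eqref{cr} and \eqref{pl} the ratio $X_+(\beta_+)/X_-(\beta_-)$ is respectively
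\[
\frac{W_{14}W_{23}}{W_{13}W_{24}}=(1+t)^{-1}\qquad\text{or}\qquad\frac{W_{13}W_{24}}{W_{12}W_{34}}=t^{-1}(1+t).
\]
By Lemma \ref{sign} the number $\langle\gamma,\beta_+\rangle$ is respectively $-1$ or $1$. So in both cases there is a class $\beta\in\Gamma$ with
\[X_+(\beta_+)=X_-(\beta)\,(1+t)^{\langle\gamma,\beta_+\rangle}.\]
Let $\hbar\to0$ along the ray through $Z(\gamma)$. By (RH2) we have $t\to0$, and then $e^{Z(\beta-\beta_+)/\hbar}$ has a finite nonzero limit. This forces $Z(\beta-\beta_+)=0$, and so $\beta=\beta_+$ because $s$ is generic. Since $\gamma$ and $\beta_+$ generate $\Gamma$, we conclude that $X_+=\bS_\gamma\circ X_-$. Composing over the active directions in $\Delta$ gives (RH1).

The relation so obtained is an identity between cross-ratios of five arbitrary lines, and depends only on the labelled triangulations $T(\lambda_1)$ and $T(\lambda_2)$. By (T2) these are unchanged when a non-generic $s$ is moved to a nearby generic point, and so is $\bS(\Delta)$. Hence (RH1) holds for all $s$.

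\subsection{Behaviour as $\hbar\to\infty$}

For $t\in\C^*$ the substitution
\begin{equation}\label{scale}
(x,a,q,P,\hbar)\mapsto(t^2x,\,t^4a,\,t^2q,\,t^3P,\,t^5\hbar),\qquad Y\mapsto\operatorname{diag}(1,t)\,Y
\end{equation}
takes solutions of \eqref{sys} to solutions. It therefore preserves the cyclically ordered configuration of lines $L_k$.

\begin{prop}
If $r=0$ then $X_\lambda$ converges in $\T_s$ as $\hbar\to\infty$ in $\HH_\lambda$.
\end{prop}

\begin{proof}
Here $P=p$ is constant. Taking $t=\hbar^{-1/5}$ and using (S), we see that the configuration converges to that of $(a,q,P,\hbar)=(0,0,0,1)$. This system is fixed by \eqref{scale} when $t^5=1$, so some linear map sends each of its lines $L_k$ to $L_{k+1}$. An equality $L_k=L_{k+2}$ would then give $L_k=L_{k+4}=L_{k-1}$, contradicting (S). So the five limiting lines are distinct, and all their cross-ratios lie in $\C^*$.
\end{proof}

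\begin{prop}\label{fail}
If $r\neq0$ then $X_\lambda$ does not satisfy (RH3).
\end{prop}

\begin{proof}
We first introduce a measure of size which does not depend on a triangulation. Number the vertices $1,\dots,5$ anticlockwise. Since five is odd, we can scale the $Y_k$ so that
\[W_{12}=W_{23}=W_{34}=W_{45}=W_{15}=1.\]
The moduli of these five equations already determine all the $|W_{jk}|$. So the largest modulus $R$ of the other five Wronskians does not depend on where the numbering starts. Any triangulation has diagonals $13$ and $14$ for some numbering. Its co-ordinates are then $v^{-1}$ and $u$, where $u=W_{13}$ and $v=W_{14}$. Computing $W_{24}$, $W_{35}$ and $W_{25}$ by the Pl\"ucker relation gives
\begin{equation}\label{R}
R=\max\bigg(|u|,\ |v|,\ \Big|\frac{1+v}u\Big|,\ \Big|\frac{1+u}v\Big|,\ \Big|\frac{1+u+v}{uv}\Big|\bigg).
\end{equation}
Thus (RH3) would make $R$ polynomially bounded as $\hbar\to\infty$ in $\HH_\lambda$.

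Now $P=p+\hbar\rho$ tends to infinity. Taking $t=P^{-1/3}$ in \eqref{scale} gives the system attached to
\[m'=(a',\,1-q'^3-a'q',\,q',\,1,\,0),\qquad \hbar'=\hbar P^{-5/3}\sim\rho^{-5/3}\hbar^{-2/3},\]
where $a'=t^4a$ and $q'=t^2q$. Hence $\hbar'\to0$, while $m'$ tends to the point $m_0=(0,1,0,1,0)$ of $M$.

Let $\hbar\to\infty$ along a ray in $\HH_\lambda$, so that $\hbar'/|\hbar'|$ has a limit $\mu$. By (T2) we can choose the ray so that neither $\mu$ nor $i\mu$ is active for $m_0$. The labels of $T(\mu)$ at $m_0$ are active classes, so they satisfy $\Re(Z(\gamma_e)/\mu)\neq0$. Apply Proposition \ref{asym} to $(m',\hbar')$ and the direction $\mu$, using the uniformity near $m_0$. For some $\varepsilon>0$ and all large $\hbar$ on the ray, the numbers $u,v$ of this triangulation satisfy
\[\big|\log|u|\big|\ge\varepsilon|\hbar|^{2/3},\qquad \big|\log|v|\big|\ge\varepsilon|\hbar|^{2/3}.\]
Either one of $u,v$ is large, or both are small and $(1+v)/u$ is large. In each case \eqref{R} gives $R\ge\frac12\exp(\varepsilon|\hbar|^{2/3})$.
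\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{error}
Proposition 7.3 of \cite{BM} claims that the monodromy converges as $\hbar\to\infty$ for all $m$. Its proof rescales $(a,b,q,p,r)$ to the origin with weights $(4,6,2,3,1)$, and assumes that the monodromy map extends holomorphically there. But \eqref{de} contains $\rho=r/2p$, which has weight $-2$ and diverges unless $r=0$.

The simplest counterexample is $m=(0,1,0,1,2)$. Its equation at $\hbar$ is exactly a rescaling of the equation of $m_0$ at $\hbar'=\hbar(1+\hbar)^{-5/3}$. So in this case the failure of convergence already follows from the small $\hbar$ asymptotics of \cite[Theorem 7.2]{BM}.
\end{remark}

\appendix
\section{The isomonodromy connection}

In this appendix we reprove Theorems 1.4 and 1.5 of \cite{BM}. We write down the vector fields which preserve $\xi$, so that only first derivatives of the Joyce function need to be computed, and no change of Darboux co-ordinates on $S$ is required. These fields are a form of the classical operators of Frobenius and Stickelberger \cite{FS}. For potentials of higher degree see Dunajski and Moy \cite{DM}.

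\subsection{Statement of the result}

Take a basis of $\Gamma$ with $\langle\gamma_1,\gamma_2\rangle=1$, and put $z_i=Z(\gamma_i)$ and $\theta_i=\log\xi(\gamma_i)$. The Legendre relation reads $dz_1\wedge dz_2=-2\pi i\,da\wedge db$. Formula \eqref{xi} maps $M$ to the bundle $\T\to S$ with fibres $\T_s$, on which $(z_i,\theta_j)$ are local co-ordinates.

On $M$ we use the local co-ordinates $(a,b,q,r)$. The isomonodromy flows are spanned by $h_a+\hbar^{-1}v_a$ and $h_b+\hbar^{-1}v_b$, where
\[v_a=-2p\,\partial_q-q\,\partial_r,\qquad v_b=-\partial_r,\]
and $h_a,h_b$ are the lifts of $\partial_a,\partial_b$ which annihilate $\rho$ and $q+2a\rho$ (compare \cite[Section 9.3]{B2}). Indeed the $b$-flow is the first field of \cite[Proposition 2.3]{BM}, and the $a$-flow is the second plus $q$ times the first. We define $h_V$ and $v_V$ for any vector field $V$ on $S$ by linearity. Put $\delta=4a^3+27b^2$ and
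\[F=-\frac{2ap^2+3p(3b-2aq)r+(6aq^2-9bq+4a^2)r^2-2apr^3}{4\delta p}.\]

\begin{thm}
The function $J=2\pi iF$ extends meromorphically to $\T$, with no pole on the section $\theta=0$. For $V=\partial/\partial z_i$ we have
\begin{equation}\label{ham}
v_V=\frac\partial{\partial\theta_i},\qquad
h_V=\frac\partial{\partial z_i}+\frac{\partial^2J}{\partial\theta_i\partial\theta_1}\frac\partial{\partial\theta_2}-\frac{\partial^2J}{\partial\theta_i\partial\theta_2}\frac\partial{\partial\theta_1}.
\end{equation}
The co-ordinates $(a,b)$ are flat for the linear Joyce connection
\[
\nabla_{\partial/\partial z_i}\frac\partial{\partial z_j}=\frac{\partial^3J}{\partial\theta_i\partial\theta_j\partial\theta_2}\bigg|_{\theta=0}\frac\partial{\partial z_1}-\frac{\partial^3J}{\partial\theta_i\partial\theta_j\partial\theta_1}\bigg|_{\theta=0}\frac\partial{\partial z_2}.
\]
\end{thm}

\subsection{The Hamiltonian form}

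Up to constants, the $\theta_i$ are the periods of
\[\varpi^-=-\Big(\frac p{x-q}+r\Big)\frac{dx}{2y}.\]
The identity $p\,\partial_q\frac p{x-q}+y\,\partial_x\frac y{x-q}=\frac12(x-q)$ gives
\[v_a\varpi^-=\frac{x\,dx}{2y}-d\Big(\frac y{x-q}\Big),\qquad v_b\varpi^-=\frac{dx}{2y}.\]
Hence $v_V\theta_i=Vz_i$, which is the first part of \eqref{ham}. Since $dq\wedge d\rho\,(v_a,v_b)=1$, it also follows that $d\theta_1\wedge d\theta_2=-2\pi i\,dq\wedge d\rho$ on each fibre.

Let $G_V$ be the lift of $V$ which annihilates the $\theta_i$, and write $H_V=v_VF$ as a function of $(a,b,q,\rho)$. The second part of \eqref{ham} says that $h_V-G_V$ sends $q$ to $\partial H_V/\partial\rho$ and $\rho$ to $-\partial H_V/\partial q$. Equivalently,
\begin{equation}\label{goal}
G_Vq=-2\rho\,V(a)-\frac{\partial H_V}{\partial\rho},\qquad G_V\rho=\frac{\partial H_V}{\partial q}.
\end{equation}
It is enough to check this for $V_0=4a\partial_a+6b\partial_b$ and $V_1=9b\partial_a-2a^2\partial_b$, whose determinant is $-2\delta$.

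By homogeneity $G_0=V_0+2q\partial_q+r\partial_r$. To find $G_1$, consider
\[L=V_1+(3q^2+2a)\partial_q+(3x^2+2a)\partial_x,\]
whose last term does not affect periods. We have $Lp=\frac92qp$, $Ly=\frac92xy$, $L(dx)=6x\,dx$ and $L(x-q)=3(x+q)(x-q)$. These give $L\varpi^-=\frac32(p-rx)\,dx/2y$, and so
\[G_1=V_1+(3q^2+2a)\partial_q+\tfrac32(rv_a-pv_b).\]
It follows that
\[G_0q=2q,\quad G_0\rho=-2\rho,\quad G_1q=3q^2+2a-6p^2\rho,\quad G_1\rho=\tfrac34-6q\rho+3(3q^2+a)\rho^2.\]
On the other hand, differentiating $F$ and using $v_ap=-(3q^2+a)$ gives
\begin{align*}
4\delta\,v_aF&=2a^2+9bq-4(9bq^2+2a^2q+6ab)\rho+9br^2-4\delta\rho^2,\\
4\delta\,v_bF&=9b-6aq+4(6aq^2-9bq+4a^2)\rho-6ar^2.
\end{align*}
Therefore
\[H_0=\tfrac12-2q\rho-4a\rho^2,\qquad H_1=\tfrac34q-(3q^2+2a)\rho+(3p^2-9b)\rho^2,\]
and \eqref{goal} holds in both cases.

\subsection{The zero section}

Holonomy identifies $\T_s$ with the space of line bundles with holomorphic connection on $\Sigma$. By Abel's theorem, those whose bundle is non-trivial are uniquely of the form $\big(\mathcal O((q,p)-\infty),\,d-\varpi\big)$. So $M$, with the condition $p\neq0$ dropped, is the complement in $\T$ of the divisor where the bundle is trivial, and $J$ is meromorphic on this complement.

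To approach the divisor put $\tau=q/p$ and $\nu=r-p/q$. Then $\tau$ is a co-ordinate on $\Sigma$ at infinity, with $q\sim\tau^{-2}$ and $p\sim\tau^{-3}$. For bounded $x$ we have $p/(x-q)+r=\nu-\tau x+O(\tau^3)$, and hence
\begin{equation}\label{zero}
\theta_i=\tau\,\frac{\partial z_i}{\partial a}-\nu\,\frac{\partial z_i}{\partial b}+O(\tau^3).
\end{equation}
Thus $(a,b,\tau,\nu)$ are co-ordinates on $\T$ along the divisor $\tau=0$, and the zero section is $\tau=\nu=0$. In these co-ordinates $q,p,r$ are meromorphic, and so is $J$.

Let $h$ be $h_a$ or $h_b$. Since $\rho=O(\tau^2)$, the definition of $h$ and the relation $p^2=Q_0(q)$ show that $h(\log q)$ and $h(\log p)=h(\log r)$ are $O(\tau^4)$. So $h\tau$ and $h\nu$ are $O(\tau^3)$. Together with \eqref{zero} this gives, in the new co-ordinates,
\[h_a=\partial_a+O(\tau^3),\qquad h_b=\partial_b+O(\tau^3),\qquad v_a=\partial_\tau+O(\tau^2),\qquad v_b=-\partial_\nu.\]
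By \eqref{ham} the second $\theta$-derivatives of $J$ are therefore holomorphic along $\tau=0$. A pole of $J$ there would give a pole of $v_a^2J$, so there is none.

Finally, \eqref{ham} shows that $v_{\nabla_VV'}=[h_V,v_{V'}]$ on the zero section. For $V,V'\in\{\partial_a,\partial_b\}$ these brackets vanish at $\tau=0$, so $(a,b)$ are flat co-ordinates. \qed

\end{document}
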